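\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\we}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sca}{\operatorname{sc}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the gluing theorem\\ for curvature operators at least $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let two manifolds with $C^2$ metrics and curvature operators $\geq\kappa$ be glued along an isometry of their compact boundaries, and suppose that the sum $L$ of the second fundamental forms is positive semidefinite. By a theorem of Schlichting, the glued metric is a limit of smooth metrics with curvature operators almost $\geq\kappa$. We give a short proof. The metric is averaged once across the common boundary. Up to a small error, the new curvature operator is a convex combination of the two given ones plus an operator which is diagonal in the principal directions of $L$, with explicit nonnegative eigenvalues. The same formula gives the analogous results for other lower curvature bounds.
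\end{abstract}

\section{Introduction and statement of results}

Lower curvature bounds tend to survive gluing along a convex seam. This was shown by Petrunin \cite{Pet} for Alexandrov spaces, by Perelman \cite{Per} for positive Ricci curvature, and by Kosovski\u{\i} \cite{K} for Riemannian manifolds of sectional curvature at least $\kappa$. Schlichting \cite{S} adapted Kosovski\u{\i}'s method to the curvature operator. The purpose of this note is to obtain his theorem from one short computation.

Let $g$ be a $C^2$ metric on a manifold of dimension $n\geq2$. We fix the sign of its curvature tensor $R$ so that $R_{ijij}$ is a sectional curvature in an orthonormal frame. Two symmetric bilinear forms on $\Lambda^2(TM)$ are given by
\[
\mc R(g)(e_i\we e_j,e_k\we e_l)=R_{ijkl},\qquad
\mc I(g)(e_i\we e_j,e_k\we e_l)=g_{ik}g_{jl}-g_{il}g_{jk}.
\]
We write $\mc R(g)\geq\kappa$ if $\mc R(g)-\kappa\,\mc I(g)$ is positive semidefinite. For rougher metrics we use the notion introduced in \cite{S}.

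\begin{defin}\label{weak}
A continuous metric $g$ has \emph{curvature operator at least $\kappa$} if, as $\delta\to0$, it is the locally uniform limit of $C^\infty$ metrics $g_\delta$ with $\mc R(g_\delta)\geq\kappa-\varepsilon(\delta)$, where $\varepsilon(\delta)\to0$.
\end{defin}

For a manifold $(M_i,g_i)$ with Levi-Civita connection $\nabla^i$ and inward unit normal $N_i$, the second fundamental form of the boundary is $L_i(X,Y)=g_i(\nabla^i_XY,N_i)$.

\begin{thm}[Schlichting]\label{main}
Let $M_0$ and $M_1$ be smooth manifolds with compact boundaries, carrying metrics $g_0$ and $g_1$ of class $C^2$. Let $M=M_0\cup_\phi M_1$, where $\phi:\partial M_0\to\partial M_1$ is an isometry, and let $g$ be the continuous metric on $M$ which equals $g_i$ on $M_i$. Assume that $\mc R(g_0)\geq\kappa$, that $\mc R(g_1)\geq\kappa$, and that $L=L_0+\phi^*L_1$ is positive semidefinite. Then $g$ has curvature operator at least $\kappa$ in the sense of Definition \ref{weak}.
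\end{thm}

The proof in \cite{S} deforms $g_0$, using three auxiliary functions and a large constant, until it meets $g_1$ to first order, and mollifies afterwards. Several later proofs of this and related statements also have more than one stage. Chow \cite{C} uses cut-off functions at two scales. Reiser and Wraith \cite{RW} make $L$ definite, insert a cubic spline and then mollify. Frerichs \cite{F} combines the local flexibility lemma with a deformation of the $1$-jet.

A single mollification in the normal direction was used by Miao \cite{M} for scalar curvature. The arguments closest to ours apply this idea to smooth metrics of positive sectional curvature, written as $dt^2+h_t$ in Fermi coordinates. Chen, Deng, Ni and Zhang \cite[Appendix A]{CDNZ} convolve $h_t$, and Deng, Hu and Zhang \cite{DHZ} convolve its inverse (see also \cite[Section 5]{CDZ}). The tangential, mixed and radial blocks of the curvature tensor are then computed from the geometry of the level sets of $t$ and estimated separately.

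We also smooth by convolution in $t$, and we claim no novelty for this or for the two effects that make it work. These are the large radial curvature created by the jump in the first derivatives, and the concavity of the Gauss equation in the direction of $L$, which is already used in \cite{K}. The simplification lies in the verification. We obtain the whole curvature tensor at once from the jump of the Levi-Civita connection, and we read off the sign from a list of eigenvalues. This needs no Codazzi or Riccati equation, no intrinsic curvature of level sets, no blockwise error estimates and no perturbation of $L$. It does not need Fermi coordinates either. For $C^2$ metrics those coordinates are in general only $C^1$, whereas our computation applies unchanged.

\medskip\noindent
Plan of the proof of Theorem \ref{main}:
\begin{itemize}
\item In Section 2 we define the averaged metric $g_\delta$.
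\item In Section 3 we show that, near the seam, $\mc R(g_\delta)$ is a convex combination of $\mc R(g_0)$ and $\mc R(g_1)$ plus an explicit term $E$ and a small error.
\item In Section 4 we diagonalize $E$, find that $E\geq0$, and conclude.
\end{itemize}
Section 5, which the proof does not use, treats the other curvature conditions of \cite{S}.

\section{Definitions and auxiliary identities}

Let $\Sigma\subset M$ be the common boundary. Choose collars $\Sigma\times[0,r)\to M_i$ whose curves leave $\Sigma$ with velocity $N_i$. Together they form a neighborhood $U=\Sigma\times(-r,r)$ of $\Sigma$ and define the differentiable structure of $M$. We take the last coordinate $t$ to be negative in $M_0$ and positive in $M_1$, so that along $\Sigma$
\[
N:=\partial_t=N_1=-N_0.
\]
Then $g$ is continuous on $U$ and of class $C^2$ on each closed half $\{t\leq0\}$, $\{t\geq0\}$. For smooth metrics the normal exponential maps are such collars; for $C^2$ metrics see Remark \ref{rough}. We compute in finitely many relatively compact charts $(x,t)=(x^1,\dots,x^{n-1},t)$, and $o(1)$ denotes a quantity which tends to zero uniformly as $\delta\to0$.

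Fix a smooth even function $\rho\geq0$ with support in $[-1,1]$ and integral $1$ which is \emph{nonincreasing on $[0,1]$}. Fix also a smooth function $\chi:(-r,r)\to[0,1]$ with compact support which equals $1$ near $0$.

\begin{defin}[The averaged metric]
For small $\delta>0$ and a function $f$ on $U$ put
\[
\overline f(x,t)=\int\rho(s)\,f(x,t-\delta s)\,ds,\qquad
\lambda(t)=\int_{-\infty}^{t/\delta}\rho(s)\,ds .
\]
Let $\overline g$ be obtained by averaging the coefficients of $g$ in this way. We define
\[
g_\delta=\chi(t)\,\overline g+(1-\chi(t))\,g\quad\text{on }U,\qquad g_\delta=g\quad\text{elsewhere}.
\]
\end{defin}

The tensor $\overline g$ is an average of translates of $g$, so it is positive definite and independent of the charts on $\Sigma$. Thus $g_\delta$ is a metric, and $g_\delta\to g$ uniformly on $M$. The monotonicity of $\rho$ gives
\begin{equation}\label{kernel}
\lambda(1-\lambda)\leq\min(\lambda,1-\lambda)=\int_{|t|/\delta}^{\infty}\rho(s)\,ds\leq\rho(t/\delta)=\delta\lambda'.
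\end{equation}

\begin{lemma}\label{average}
Let $f$ be continuous on each closed half of $U$, and let $f_0(x)$, $f_1(x)$ be its limits at $(x,0)$ from $M_0$ and $M_1$. Then
\begin{equation}\label{av0}
\overline f=(1-\lambda)f_0+\lambda f_1+o(1)\qquad\text{for }|t|\leq\delta .
\end{equation}
If $f$ is $C^1$ on each closed half and $\partial_jf$ denotes its derivative off $\Sigma$, then $\overline f$ is $C^1$ and
\begin{equation}\label{av1}
\partial_j\overline f=\overline{\partial_jf}+(f_1-f_0)\,\partial_j\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Split the integral defining $\overline f$ at $s=t/\delta$. The two parts involve only $M_1$ and only $M_0$, and have total weights $\lambda$ and $1-\lambda$. Uniform continuity gives \eqref{av0}, and differentiating the two parts gives \eqref{av1}.
\end{proof}

Applying \eqref{av1} to $g$, which has no jump, and then to $\partial g$, we see that $g_\delta$ is $C^2$. If the metrics and collars are smooth, then so is $g_\delta$.

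\begin{remark}[Collars for $C^2$ metrics]\label{rough}
If $g_i$ is only $C^2$, then $N_i$ is $C^2$, and we need a collar of class $C^3$. A standard extension device provides one. For $b\in C^2(\R^{n-1})$ and a test function $\eta$ of integral $1$, the function
\[
w(x,t)=t\int b(x+tz)\,\eta(z)\,dz
\]
satisfies $w(x,0)=0$ and $\partial_tw(x,0)=b(x)$. It is $C^3$, because integration by parts in $z$ writes each of its first derivatives as $\int b(x+tz)\tilde\eta(z)\,dz$ with another test function $\tilde\eta$. Embed an open extension of $M_i$ in some $\R^m$, apply this to the components of $N_i$ in charts of $\Sigma$, and patch with a partition of unity on $\Sigma$. Projecting $x+w(x,t)$ back to the manifold gives the collar for small $t\geq0$.

Now $M$ is a $C^3$ manifold. By theorems of Whitney \cite[Section 2.2]{H}, it has a compatible $C^\infty$ structure, and two $C^\infty$ structures with the same underlying $C^1$ structure are related by diffeomorphisms arbitrarily $C^1$-close to the identity. All $C^1$ collars with initial velocities $N_i$ give the same $C^1$ structure, so the conclusion of Theorem \ref{main} does not depend on these choices.
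\end{remark}

\section{The curvature operator of $g_\delta$}

The Christoffel symbols of the first kind,
\[
\Gamma_{ikl}=g(\nabla_{\partial_i}\partial_k,\partial_l)=\tfrac12(\partial_ig_{kl}+\partial_kg_{il}-\partial_lg_{ik}),
\]
depend linearly on the metric. In terms of them the curvature tensor of any $C^2$ metric is
\begin{equation}\label{curv}
R_{ijkl}=\partial_j\Gamma_{ikl}-\partial_i\Gamma_{jkl}-Q(\Gamma)_{ijkl},\qquad
Q(\Gamma)_{ijkl}:=g^{pq}(\Gamma_{ikp}\Gamma_{jlq}-\Gamma_{ilp}\Gamma_{jkq}).
\end{equation}
Let $\Gamma_0$, $\Gamma_1$ be the Christoffel symbols of $g_0$, $g_1$. On $\Sigma$ their difference $D=\Gamma_1-\Gamma_0$ is the tensor $\nabla^1-\nabla^0$ with its last index lowered. Hence $Q(D)$ and
\[
S_{ijkl}:=(\partial_jt)\,D_{ikl}-(\partial_it)\,D_{jkl}
\]
are tensors along $\Sigma$.

\begin{prop}\label{formula}
At a point $(x,t)$ with $|t|\leq\delta$ we have
\begin{equation}\label{key}
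R(g_\delta)=(1-\lambda)R(g_0)+\lambda R(g_1)+E+o(1),\qquad E:=\lambda'S+\lambda(1-\lambda)Q(D),
\end{equation}
where $\lambda=\lambda(t)$ and the tensors on the right are evaluated at $(x,0)$.
\end{prop}

\begin{proof}
Here $g_\delta=\overline g=g(x,0)+o(1)$. Since $g$ has no jump, \eqref{av1} shows that the Christoffel symbols of $\overline g$ are $\overline\Gamma$. By Lemma \ref{average},
\[
\overline\Gamma=(1-\lambda)\Gamma_0+\lambda\Gamma_1+o(1),\qquad
\partial_j\overline\Gamma=(1-\lambda)\,\partial_j\Gamma_0+\lambda\,\partial_j\Gamma_1+\lambda'(\partial_jt)\,D+o(1).
\]
Insert this into \eqref{curv}. The unbounded factor $\lambda'$ enters only the linear part, where it produces $\lambda'S$. In the remaining part use the identity
\[
Q\bigl((1-\lambda)\Gamma_0+\lambda\Gamma_1\bigr)=(1-\lambda)Q(\Gamma_0)+\lambda Q(\Gamma_1)-\lambda(1-\lambda)Q(D),
\]
which holds for every quadratic map. This gives \eqref{key}.
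\end{proof}

\section{Estimating $\mc R(g_\delta)$}

At $x\in\Sigma$ choose an orthonormal basis $e_1,\dots,e_{n-1}$ of eigenvectors of $L$, with eigenvalues $\ell_1,\dots,\ell_{n-1}$, and put $e_n=N$. The indices $a,b,c,d$ are less than $n$ and are not summed. Let $\mu=D(N,N,N)$, a continuous function on $\Sigma$.

\begin{lemma}\label{eigen}
As forms on $\Lambda^2(T_xM)$, both $S$ and $Q(D)$ are diagonal in the basis $\{e_i\we e_j\}_{i<j}$, with the following entries:
\[
\begin{array}{c|cc}
 & e_a\we e_b & e_a\we N\\ \hline
S & 0 & \ell_a\\
Q(D) & \ell_a\ell_b & \ell_a(\mu-\ell_a)
\end{array}
\]
\end{lemma}

\begin{proof}
Write $D_{ik}=(\nabla^1-\nabla^0)(e_i,e_k)=D_{ki}$. Both connections induce the same connection on $\Sigma$, and $N=N_1=-N_0$. So the Gauss and Weingarten formulas give
\[
D_{ab}=\ell_a\delta_{ab}\,N,\qquad D_{an}=-\ell_a\,e_a .
\]
Since $dt(e_a)=0$ and $dt(N)=1$, we have $S_{abkl}=0$ and $S_{ankl}=\la D_{ak},e_l\ra=\ell_a(\delta_{ak}\delta_{nl}-\delta_{al}\delta_{nk})$. This is the first row. The form $Q(D)_{ijkl}=\la D_{ik},D_{jl}\ra-\la D_{il},D_{jk}\ra$ is symmetric, and
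\[
Q(D)_{abcd}=\ell_a\ell_b(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}),\qquad
Q(D)_{abcn}=0,\qquad
Q(D)_{anbn}=(\ell_a\mu-\ell_a^2)\,\delta_{ab}.
\]
This is the second row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{eigen}, the eigenvalues of $E$ are
\[
\lambda(1-\lambda)\,\ell_a\ell_b\qquad\text{and}\qquad
\ell_a\bigl(\lambda'+\lambda(1-\lambda)(\mu-\ell_a)\bigr).
\]
All $\ell_a$ are nonnegative by assumption. Let $K$ bound $|\mu-\ell_a|$ on the compact set $\Sigma$. By \eqref{kernel} the last bracket is at least $(1-K\delta)\lambda'$. Hence $E\geq0$ as soon as $K\delta\leq1$. In the strip $|t|\leq\delta$, Proposition \ref{formula} now gives
\[
\mc R(g_\delta)\geq\kappa\,\mc I(g)(x,0)+o(1)=\kappa\,\mc I(g_\delta)+o(1).
\]

Outside the strip, each average involves only one of the two $C^2$ metrics. There $g_\delta-g$ is $o(1)$ together with its first and second derivatives, and it vanishes off a fixed compact set. Therefore $\mc R(g_\delta)\geq\kappa-o(1)$ on all of $M$.

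If the data are smooth, we are done. Otherwise $g_\delta$ is $C^2$. Smooth metrics are dense in the strong $C^2$ topology \cite[Section 2.2]{H}, so we may replace $g_\delta$ by a smooth metric while changing the metric and the eigenvalues of its curvature operator by less than $\delta$ at every point.
\end{proof}

\section{The same result for other curvature conditions}

Formula \eqref{key} also yields the remaining results of \cite{S}; see \cite{F} for a general theory of such conditions. Let $F$ be a real function on the symmetric bilinear forms on $\Lambda^2\R^n$ which is concave and $O(n)$-invariant, and which does not decrease when a positive semidefinite form is added. We write $F(g)$ for its value on $\mc R(g)$ in an orthonormal frame.

The smallest sectional, Ricci, flag, isotropic, $1$-isotropic and $2$-isotropic curvatures are of this type, as are the bi-curvature and the scalar curvature. Indeed, each is an infimum of sums of terms $\mc R(\alpha,\alpha)$.

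\begin{thm}
In Theorem \ref{main}, replace the curvature assumption by $F(g_0)\geq\kappa$ and $F(g_1)\geq\kappa$. Then $g$ is a uniform limit of smooth metrics with $F\geq\kappa-o(1)$.
\end{thm}

\begin{proof}
Only the estimate in the strip changes. Since $E\geq0$, discarding $E$ from \eqref{key} does not increase $F$. The remaining terms are bounded and $F$ is continuous, so dropping the error and passing from a $g_\delta$-orthonormal frame to a $g(x,0)$-orthonormal one costs $o(1)$. By concavity, $F(g_\delta)\geq(1-\lambda)F(g_0)+\lambda F(g_1)-o(1)$.
\end{proof}

\begin{thm}
For the scalar curvature $\sca$, the assumption $L\geq0$ can be weakened to $\tr L\geq0$.
\end{thm}

\begin{proof}
Suppose first that $\tr L>0$. Take the double trace of \eqref{key} with respect to $g_\delta=g(x,0)+o(1)$. By Lemma \ref{eigen} and \eqref{kernel}, in the strip
\[
\sca(g_\delta)=(1-\lambda)\sca(g_0)+\lambda\sca(g_1)+\lambda'\bigl(2\tr L+o(1)\bigr)+o(1)\geq\kappa-o(1).
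\]
The rest of the proof is unchanged. If only $\tr L\geq0$, apply this to $(1-\tau|t|\chi(t))\,g$ with small $\tau>0$. The factor leaves $g$ unchanged along $\Sigma$, changes each $g_i$ by $O(\tau)$ in $C^2$, and turns $L$ into $L+\tau g|_{T\Sigma}$. Then let $\tau\to0$, choosing $\delta$ small for each $\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDNZ} Z. Chen, S. Deng, J. Ni and H. Zhang, \emph{Positive sectional curvature on homotopy nine-spheres}, arXiv:2610.03298.

\bibitem{CDZ} Z. Chen, S. Deng and H. Zhang, \emph{Positive sectional curvature on a family of exotic fifteen-spheres}, arXiv:2610.03310.

\bibitem{C} T.-K. A. Chow, \emph{Positivity of curvature on manifolds with boundary}, arXiv:2012.00255.

\bibitem{DHZ} S. Deng, Z. Hu and H. Zhang, \emph{Positive sectional curvature and non-isometric circle actions on a family of eleven-spheres}, arXiv:2609.32680.

\bibitem{F} H. Frerichs, \emph{Boundary flexibility for curvature conditions}, arXiv:2609.14581.

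\bibitem{H} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{K} N. N. Kosovski\u{\i}, \emph{Gluing of Riemannian manifolds of curvature $\geq\kappa$}, Algebra i Analiz 14 (2002), no.~3, 140--157.

\bibitem{M} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002), 1163--1182.

\bibitem{Per} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in: Comparison Geometry, MSRI Publ. 30, 1997, 157--163.

\bibitem{Pet} A. Petrunin, \emph{Applications of quasigeodesics and gradient curves}, in: Comparison Geometry, MSRI Publ. 30, 1997, 203--219.

\bibitem{RW} P. Reiser and D. J. Wraith, \emph{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996.

\bibitem{S} A. Schlichting, \emph{Gluing Riemannian manifolds with curvature operators at least $\kappa$}, arXiv:1210.2957.

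\end{thebibliography}
\end{document}
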